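\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathsf}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Irr}{\mathrm{Irr}}
\DeclareMathOperator{\Tr}{Trf}

\begin{document}

\title{Network Rewriting without Sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hellstr\"om's Diamond Lemma for linear PROPs reduces confluence to
  finitely many ambiguities, provided that all rules are sharp. Here
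  that hypothesis is removed. Once transference types are refined to
  \emph{frames}, every terminating system has a necessary and sufficient
  confluence test, which is finite if the system is. For left hand sides
  without stray edges, it decides whether the system is confluent over
  every extension of its signature.

  Some such refinement is unavoidable. Over the given signature,
  confluence of finite weight-decreasing systems is shown to be
  undecidable, even if only one rule fails to be sharp. This holds both
  in the typed sense and for ordinary rewriting of string diagrams in a
  symmetric monoidal category.

  Finally, if left hand sides are connected, then confluence in all
  frames forces normal forms to create no new paths. All wrap
  ambiguities can therefore be replaced by one check per rule, and the
  PROP of Frobenius algebras has no presentation of this kind on any set
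  of generators.
\end{abstract}

\section{Introduction}

A rule for rewriting words or terms may be used wherever its left hand
side is found. For the networks that serve as expressions in a PROP this
is no longer so, because the outcome has to be acyclic. Let $\g{x}$ be a
generator with no inputs and two outputs, let $\g{y}$ be one with two
inputs and no outputs, and let $L$ be the network in which the second
output of $\g{x}$ is joined to the first input of $\g{y}$. Then $L$ has
one input and one output, but no path between them. Consider a rule that
replaces $L$ by something which does have such a path, and a network
with two copies of $L$, each feeding its output to the input of the
other. The rule can be used on either copy, but not on both, although
the two have no vertex in common. The connections between the copies may
be arbitrarily complicated, so there is no evident finite list of cases
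to check.

Hellstr\"om~\cite{H1} calls this a \emph{wrap ambiguity}. In his theory
every rule carries a boolean matrix, its transference type, which says
what paths the surroundings must be prepared to find in it. A rule is
\emph{sharp} if these are exactly the paths of its left hand side. His
main theorem~\cite[Theorem~10.24]{H1} says that a sharp system,
compatible with a suitable well-founded order, is confluent in all types
if and only if its `decisive' ambiguities are resolvable. Up to the
choice of type, there are finitely many of these for each pair of rules.
He also shows that the proof breaks down without sharpness, attributes
this to the coarseness of the types, and leaves their refinement as a
problem. That problem is the subject of this text.

\subsection{Structure of this text}

Section~\ref{Sec:Frames} introduces the refined types, and
Section~\ref{Sec:Rewriting} proves the Diamond Lemma for them.
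Section~\ref{Sec:Tame} shows how much of the resulting test can be
omitted. Section~\ref{Sec:Undec}, which contains the undecidability
theorem, shows that no finite test exists for the unrefined types.

The closest earlier work is as follows. Hellstr\"om returned to wrap
ambiguities in~\cite{H2}, and in~\cite{H3} gave a method for enumerating
them by means of boolean matrices. Bonchi, Gadducci, Kissinger,
Soboci\'nski, and Zanasi~\cite{B3} treat rules between monomials that
are applied only at convex subexpressions. For `left-connected' systems,
which are sharp, they show that confluence is decidable under
termination; an enumeration algorithm for that case is given
in~\cite{Matsui}. For general convex systems they show that local
confluence follows from the joinability of finitely many `path
extensions' of critical pairs, and that this condition is necessary once
formal path generators are adjoined to the signature. The idea of
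testing an ambiguity against formal paths is theirs, and the feedback
frames below are a matrix form of it. Section~\ref{Sec:Rewriting}
extends their criterion to linear combinations, to non-convex rules, and
to typed confluence. Section~\ref{Sec:Undec} shows that their change of
signature cannot be avoided by any algorithm.

The linear algebra in Lemma~\ref{L:Bergman} is Bergman's~\cite{Bergman}.
The two-copy argument in Theorem~\ref{T:Rigid} was suggested by the
examples at the end of~\cite{H1}. Confluence is known to be undecidable
for terminating graph rewriting without interfaces~\cite{Plump} and for
length-reducing rewriting of cyclic words~\cite{Campbell}. The latter
proof, like the one below, lets a counter machine pay for its steps with
fuel found in the context. Neither result covers acyclic networks with
interfaces.

\subsection{Preview of results}

A frame records a transference type together with the feedback that the
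surroundings provide. The main positive result, Theorem~\ref{T:DL}, has
termination as its only hypothesis: a system is confluent in all frames
if and only if each of its local ambiguities is resolvable in an
explicit finite list of frames. This implies confluence in all types,
over every extension of the signature. By Theorem~\ref{T:Stable} the
converse holds if no left hand side has a stray edge. I do not know
whether that proviso can be removed from the converse.

Call a rule \emph{tame} if its right hand side has no path that its left
hand side lacks. Theorem~\ref{T:Near} shows that Hellstr\"om's own
criterion, with no frames, is valid for a class of tame systems that
includes all sharp systems and all tame convex ones.
Theorem~\ref{T:Rigid} shows that tameness is forced: a system with
connected left hand sides that is confluent in all frames becomes tame
when its right hand sides are reduced.

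One would have liked simply to delete the word `sharp' from
Hellstr\"om's theorem, at the price of a longer but still computable
list of ambiguities. Theorem~\ref{T:Undec} shows that this is
impossible.

\subsection{Notation}

Throughout, $\mc{R}$ is a nonzero commutative unital ring and $\Omega$
is a signature. A \emph{network} is a finite acyclic directed graph with
vertices labelled by generators. Each vertex has numbered input and
output ports as its label prescribes, the network has numbered inputs
and outputs of its own, and each of these is the end of exactly one
edge. An edge is \emph{inner} if both its ends are at vertices, and a
\emph{leg} otherwise. It is \emph{stray} if neither end is at a vertex.
A network is \emph{connected} if it has at least one vertex, has no
stray edge, and any two vertices are linked by inner edges (disregarding
direction). Isomorphism classes of networks are called \emph{monomials};
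they form a basis of the free $\mc{R}$-linear PROP on
$\Omega$~\cite[Section~8]{H1}.

A network with $m$ outputs and $n$ inputs has \emph{shape} $m \times n$.
Its \emph{transference} $\Tr(G)$ is the boolean $m \times n$ matrix
whose $(o,i)$ entry is $1$ if there is a path from input $i$ to output
$o$. Boolean matrices are ordered entrywise. We write $J$ for a matrix
of ones, $p \oplus p'$ for a block diagonal sum, and $p^*$ for
$\sum_{k \geqslant 0} p^k$. A \emph{down-set} is a set of boolean
matrices of one shape that is closed downwards. The \emph{type} $q$ is
identified with the down-set $\{p \mid p \leqslant q\}$.

\section{Contexts and frames}
\label{Sec:Frames}

\subsection{Contexts}

\begin{definition}
  A \textbf{context} $C$ is built like a network, except that it has one
  distinguished unlabelled vertex, the \emph{hole}, and need not be
  acyclic. Inserting a network $H$ into the hole gives $C[H]$, and
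  inserting a context $C'$ gives $CC'$.

  Let $p$ be a boolean matrix of the shape of the hole. A
  \emph{$p$-walk} in $C$ is a directed walk that crosses the hole from
  input port $i$ to output port $o$ only if $p_{oi}=1$. If there is no
  closed $p$-walk, then $C(p)$ denotes the boolean matrix recording
  which inputs of $C$ are joined to which outputs by $p$-walks.
  Otherwise $C(p)$ is undefined.
\end{definition}

A loop without vertices that arises from an insertion counts as a closed
walk. The domain of $p \mapsto C(p)$ is a down-set, and the map is
monotone. Cutting walks where they enter and leave the hole shows that
\begin{equation} \label{Eq:Compose}
  \Tr\bigl(C[H]\bigr) = C\bigl(\Tr(H)\bigr)
  \qquad\text{and}\qquad
  (CC')(p) = C\bigl(C'(p)\bigr),
\end{equation}
where in each equation one side is defined if and only if the other is.
We extend $H \mapsto C[H]$ linearly. In the notation of~\cite{H1} it is
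the map $H \mapsto K \rtimes H$, where $K$ is $C$ with the ports of the
hole turned into legs.

For a down-set $D$, put
\[
  C^*D = \{\, p \mid C(p) \text{ is defined and belongs to } D \,\}.
\]
This is again a down-set. However, it need not be a type when $D$ is
one, and this is the source of the difficulty. What is needed is a class
of down-sets that is closed under this operation.

\subsection{Frames}

\begin{definition}
  Let $q$ be a boolean $m \times n$ matrix and $c$ a boolean
  $n \times m$ matrix. The \textbf{frame} with type $q$ and feedback $c$
  is the down-set
  \[
    F(c,q) = \{\, p \mid cp \text{ is nilpotent and }
      p(cp)^* \leqslant q \,\}.
  \]
  The frames $F(c,J)$ are called \textbf{feedback frames}.
\end{definition}

To picture this, draw an arc from input $i$ to output $o$ when
$p_{oi}=1$, and an arc from output $o$ to input $i$ when $c_{io}=1$.
Call a walk \emph{offending} if it is closed, or if it goes from an
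input $j$ to an output $k$ with $q_{kj}=0$. Then $p \in F(c,q)$ means
that there is no offending walk. The types are the frames $F(0,q)$.

\begin{lemma} \label{L:Pullback}
  If $F$ is a frame and $C^*F$ is nonempty, then $C^*F$ is a frame. It
  is a feedback frame if $F$ is one.
\end{lemma}
\begin{proof}
  Let $F = F(c,q)$, and add the feedback arcs of $c$ to $C$. Then
  $p \in C^*F$ if and only if this enlarged graph has no offending
  $p$-walk. Since $0 \in C^*F$, every offending $p$-walk crosses the
  hole.

  Call a walk in the enlarged graph \emph{outer} if it does not cross
  the hole. Let $c'_{io}=1$ if there is an outer walk from output port
  $o$ of the hole to input port $i$. Let $q'_{oi}=0$ if, for some $j$
  and $k$ with $q_{kj}=0$, there are outer walks from input $j$ to port
  $i$ and from port $o$ to output $k$. Cutting walks at the hole now
  gives $C^*F = F(c',q')$. If $q=J$ then $q'=J$.
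\end{proof}

Conversely every frame arises from a type, if one spare generator is
available.

\begin{construction} \label{Con:Realise}
  Let $\xi$ be a generator with two inputs and two outputs, and let
  $F(c,q)$ be a frame of shape $m \times n$. Build a context $E$ from
  vertices $\xi_{io}$ and $\xi'_{io}$, for $1 \leqslant i \leqslant n$
  and $1 \leqslant o \leqslant m$, all labelled $\xi$. Using their first
  ports, form for each $i$ and each $o$ the chains
  \begin{gather*}
    \text{input } i \to \xi_{i1} \to \dots \to \xi_{im} \to
      \text{input port $i$ of the hole},\\
    \text{output port $o$ of the hole} \to \xi'_{1o} \to \dots \to
      \xi'_{no} \to \text{output } o.
  \end{gather*}
  When $c_{io}=1$, join the second output of $\xi'_{io}$ to the second
  input of $\xi_{io}$. All remaining ports become additional legs. Let
  $\hat q$ extend $q$ by ones in all rows and columns that belong to
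  additional legs.

  A walk that is closed, or that joins two of the original legs, can
  leave a chain only through the hole or along one of the edges given by
  $c$. Hence
  \[
    E^*\hat q = F(c,q).
  \]
  Note that $\hat q = J$ if $q=J$.
\end{construction}

\section{Rewriting}
\label{Sec:Rewriting}

\subsection{Reductions}

For a down-set $D$, let $\mc{M}(D)$ be the span of the monomials whose
transference is in $D$. As in~\cite{H1}, a \textbf{rule} is a triple
$s = (q_s,\mu_s,a_s)$, where $q_s$ is a boolean matrix, $\mu_s$ is a
monomial in $\mc{M}(q_s)$, and $a_s \in \mc{M}(q_s)$. It is
\textbf{sharp} if $q_s = \Tr(\mu_s)$. We call it \textbf{convex} if
$q_s = J$. A \emph{system} $S$ is a set of rules.

\begin{definition}
  A \textbf{step} is a pair $\sigma = (C,s)$ such that $C(q_s)$ is
  defined. Its \emph{site}, \emph{result}, and \emph{demand} are
  \[
    \mu_\sigma = C[\mu_s], \qquad a_\sigma = C[a_s], \qquad
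    q_\sigma = C(q_s).
  \]
  It is a \emph{$D$-step} if $q_\sigma \in D$. It then acts on
  $\mc{M}(D)$ as the linear map that sends $\mu_\sigma$ to $a_\sigma$
  and fixes all other monomials. A \emph{reduct} of an element is its
  image under a finite sequence of such maps.

  Let $\Irr(D)$ be the span of the monomials in $\mc{M}(D)$ that are not
  sites of $D$-steps, and let $\mc{I}(D)$ be the span of
  $\mu_\sigma - a_\sigma$ over all $D$-steps $\sigma$. The system is
  \textbf{confluent in $D$} if
  $\mc{M}(D) = \Irr(D) \oplus \mc{I}(D)$. In that case $N_D$ denotes the
  projection onto $\Irr(D)$.
\end{definition}

When $D$ is a type, these are the notions of~\cite[Section~10]{H1}. The
quotients $\mc{M}(J)/\mc{I}(J)$ make up the PROP \emph{presented} by
$S$, so confluence in type $J$ (meaning in every shape) says that the
irreducible monomials form a basis of that PROP. For a convex rule, the
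steps of type $J$ are those where the hole could be an ordinary vertex.
They are thus the replacements of
$\kappa \circ (\mu_s \otimes \id) \circ \lambda$ by
$\kappa \circ (a_s \otimes \id) \circ \lambda$, with $\id$ any identity.
This is rewriting modulo the symmetric monoidal laws, as studied
in~\cite{B2,B3}.

\begin{definition}
  Let $<_D$ be the transitive closure of the relations
  $C[\nu] <_D C[\mu_s]$, where $(C,s)$ is a $D$-step and the monomial
  $\nu$ occurs in $a_s$. The system is \textbf{terminating} if $<_J$ is
  well-founded in every shape.
\end{definition}

All the orders $<_D$ are then well-founded. A system that is compatible
with an order as required in~\cite[Theorem~10.24]{H1} is terminating,
by~\cite[Lemma~10.20]{H1}.

Write $\mc{I}(D)_{<\mu}$ for the span of $\mu_\sigma - a_\sigma$ over
the $D$-steps with $\mu_\sigma <_D \mu$. If $D \subseteq C^*D'$, then
\eqref{Eq:Compose} shows that $C$ turns each $D$-step $\sigma = (C',s)$
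into a $D'$-step $C\sigma = (CC',s)$. It therefore also carries $<_D$
into $<_{D'}$, and so
\begin{equation} \label{Eq:Push}
  C\bigl[ \mc{I}(D)_{<\mu} \bigr] \subseteq \mc{I}(D')_{<C[\mu]}
  \qquad\text{if } D \subseteq C^*D'.
\end{equation}

\subsection{Ambiguities}

An \textbf{ambiguity} is a pair $(\sigma_1,\sigma_2)$ of steps with the
same site $\mu$. We regard both as acting on one concrete network.
Suppose that they are $D$-steps. The ambiguity is \emph{resolvable in
$D$} if $a_{\sigma_1}$ and $a_{\sigma_2}$ have a common reduct under
$D$-steps, and \emph{relatively resolvable in $D$} if
$a_{\sigma_1} - a_{\sigma_2} \in \mc{I}(D)_{<\mu}$.

\begin{lemma} \label{L:Bergman}
  Let $S$ be terminating and $D$ a down-set. Every element of
  $\mc{M}(D)$ has a reduct in $\Irr(D)$, and the following are
  equivalent:
  \begin{enumerate}
    \item[\textup{(a)}] Every ambiguity of two $D$-steps is resolvable
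      in $D$.
    \item[\textup{(a$'$)}] Every such ambiguity is relatively resolvable
      in $D$.
    \item[\textup{(b)}] Every element of $\mc{M}(D)$ has exactly one
      reduct in $\Irr(D)$.
    \item[\textup{(c)}] $S$ is confluent in $D$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A step that changes an element lowers its support in the multiset
  extension of $<_D$, which is well-founded~\cite{DM}. So irreducible
  reducts exist, and $\mc{M}(D) = \Irr(D) + \mc{I}(D)$.

  Two reducts of one element differ by a member of $\mc{I}(D)$, so
  (c)~implies~(b). Clearly (b)~implies~(a). Every monomial in a reduct
  of $a_{\sigma_1}$ or $a_{\sigma_2}$ lies below the site, so
  (a)~implies~(a$'$).

  Assume~(a$'$), and choose a $D$-step $\tau(\mu)$ at each reducible
  monomial $\mu$. Define a linear map $N$ recursively by
  $N(\mu) = N(a_{\tau(\mu)})$ for reducible $\mu$, and $N(\mu)=\mu$
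  otherwise. For a $D$-step $\sigma$ at $\mu$ we have
  \[
    N(\mu - a_\sigma) = N(a_{\tau(\mu)} - a_\sigma) \in
    N\bigl(\mc{I}(D)_{<\mu}\bigr).
  \]
  By induction on $\mu$, this is $0$. Thus $N$ kills $\mc{I}(D)$ and
  fixes $\Irr(D)$, which gives~(c).
\end{proof}

A step $(C,s)$ maps the vertices and edges of $\mu_s$ to vertices and
edges of its site. We call this the \emph{occurrence} of $\mu_s$.

\begin{definition}
  An ambiguity of two rules $s_1,s_2$ with site $U$ is \textbf{local} if
  the following hold.
  \begin{enumerate}
    \item Every vertex of $U$ is the image of a vertex of $\mu_{s_1}$ or
      $\mu_{s_2}$, and every inner edge of $U$ is the image of an inner
      edge.
    \item Every stray edge of $U$ is the image of exactly one stray edge
      of the two left hand sides, and no other leg of $U$ is the image
      of a stray edge.
  \end{enumerate}
  A local ambiguity is an \textbf{overlap} if the two occurrences share
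  a vertex or an edge. Otherwise it is the \textbf{disjoint} ambiguity,
  with site $\mu_{s_1} \otimes \mu_{s_2}$.
\end{definition}

Here local ambiguities that differ only in the numbering of the legs of
$U$ are not distinguished, and one numbering is fixed for each. The
overlaps play the role of the decisive ambiguities of~\cite{H1}.

\begin{lemma} \label{L:Local}
  Two rules have finitely many local ambiguities, and these can be
  listed effectively. Every ambiguity has the form
  $(C\sigma_1,C\sigma_2)$ with $(\sigma_1,\sigma_2)$ local.
\end{lemma}
\begin{proof}
  The site of a local ambiguity has no more vertices, and no more stray
  edges, than the two left hand sides together. This also bounds the
  sizes of its two contexts, and the first claim follows.

  Let $(C_1,s_1)$ and $(C_2,s_2)$ be steps with a common site $G$. Put a
  marker on each stray edge of the two left hand sides, and treat it as
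  a vertex with one input and one output. Each step places its markers
  on edges of $G$, in a definite order along each edge. Interleave the
  two sets of markers arbitrarily. The context $C_k$ is recovered from
  the marked network by erasing the markers of the other step, and then
  contracting the vertices, markers, and inner edges of the $k$th
  occurrence to a hole.

  Let $U$ consist of all markers, the vertices of both occurrences, and
  those edges of $G$ that are images of inner edges, with any markers
  that lie on them. Make every port not used by these edges a leg.
  Contracting $U$ in $G$ gives a context $C$. The operation that
  produced $C_k$ can be carried out inside $U$, where it gives a context
  $C'_k$ with $C_k = CC'_k$. By~\eqref{Eq:Compose}, $C'_k(q_{s_k})$ is
  defined, so $\sigma_k = (C'_k,s_k)$ is a step. Its site is $U$ with
  the markers erased, and $(\sigma_1,\sigma_2)$ is local by
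  construction.
\end{proof}

\subsection{The Diamond Lemma}

Let $A$ be a local ambiguity whose two steps have demands $r_1$ and
$r_2$. A feedback $c$ \textbf{fits} $A$ if $cr_1$ and $cr_2$ are both
nilpotent. It is not required that $c(r_1+r_2)$ be nilpotent; this is
what allows one step to block the other. For a fitting $c$, let
\[
  F_A(c) = F\bigl(c,\; r_1(cr_1)^* + r_2(cr_2)^* \bigr).
\]
This frame contains $r_1$ and $r_2$, and it is contained in every frame
$F(c,q)$ that does so. In particular $F_A(0)$ is the type $r_1+r_2$.

\begin{theorem}[Diamond Lemma for arbitrary rules] \label{T:DL}
  For a terminating system $S$, the following are equivalent:
  \begin{enumerate}
    \item[\textup{(a)}] Every local ambiguity $A$ is resolvable in
      $F_A(c)$, for every $c$ that fits $A$.
    \item[\textup{(a$'$)}] The same holds with `relatively resolvable'.
    \item[\textup{(b)}] For every frame $F$, every element of
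      $\mc{M}(F)$ has exactly one reduct in $\Irr(F)$.
    \item[\textup{(c)}] $\mc{M}(F) = \Irr(F) \oplus \mc{I}(F)$ for every
      frame $F$.
  \end{enumerate}
  They are also equivalent if $F_A(c)$ is replaced by $F(c,J)$ and
  `frame' by `feedback frame'.
\end{theorem}
\begin{remark}
  If $S$ is finite, and $\mc{R}$ has computable operations and decidable
  equality, then the conditions are decidable. There are finitely many
  $A$, and at most $2^{mn}$ feedbacks for a site of shape $m \times n$.
  In each case, compute one irreducible reduct of each of the two
  results. If these always agree then (a)~holds, and otherwise
  (b)~fails.
\end{remark}
\begin{proof}
  Lemma~\ref{L:Bergman} shows that (b) and~(c) are equivalent and that
  they imply~(a). As in its proof, (a)~implies~(a$'$).

  Assume~(a$'$), and consider an ambiguity of two $F$-steps, where $F$
  is a frame. By Lemma~\ref{L:Local} it is $(C\sigma_1,C\sigma_2)$ for a
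  local ambiguity $A = (\sigma_1,\sigma_2)$ with some site $U$. Both
  demands of $A$ lie in $C^*F$, which by Lemma~\ref{L:Pullback} is a
  frame $F(c,q)$. Hence $c$ fits $A$, and $F_A(c) \subseteq C^*F$. Now
  (a$'$) and~\eqref{Eq:Push} give
  \[
    a_{C\sigma_1} - a_{C\sigma_2} = C[a_{\sigma_1} - a_{\sigma_2}]
    \in \mc{I}(F)_{<C[U]}.
  \]
  So $S$ is confluent in $F$, by Lemma~\ref{L:Bergman}. If $F$ is a
  feedback frame then $C^*F = F(c,J)$, and the same argument proves the
  last claim.
\end{proof}

The next theorem says what confluence in frames means in terms of the
original types. A system over $\Omega$ may be regarded as a system over
any larger signature.

\begin{theorem} \label{T:Stable}
  Let $S$ be a terminating system over $\Omega$, and let
  $\xi \notin \Omega$ have two inputs and two outputs. Each of the
  following implies the next:
  \begin{enumerate}
    \item[\textup{(i)}] $S$ is confluent in every frame.
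    \item[\textup{(ii)}] $S$ is confluent in every type, over every
      signature containing $\Omega$.
    \item[\textup{(iii)}] $S$ is confluent in every type over
      $\Omega \cup \{\xi\}$.
  \end{enumerate}
  If no left hand side has a stray edge, then all three are equivalent.
  The same holds with `feedback frame' for `frame' and `type $J$' for
  `every type'.
\end{theorem}
\begin{proof}
  First, $S$ terminates over any larger signature. Along a descending
  chain, the vertices with new labels always belong to the contexts, and
  are carried along unchanged. Delete them and turn the loose ends into
  legs, numbered in the same way throughout. This creates no closed
  walk, so it gives a descending chain over $\Omega$ of the same length.

  The local ambiguities do not depend on the signature, and a resolution
  over $\Omega$ remains one over a larger signature. Hence
  (i)~implies~(ii) by Theorem~\ref{T:DL}. It is trivial that
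  (ii)~implies~(iii).

  Assume~(iii), and that no left hand side has a stray edge. Given a
  frame $F$, take $E$ and $\hat q$ from Construction~\ref{Con:Realise}.
  The map $\nu \mapsto E[\nu]$ is injective on monomials over $\Omega$,
  since each $\xi$-vertex is identified by its position in a chain that
  starts or ends at a numbered leg. An occurrence of a left hand side in
  $E[\nu]$ uses only vertices and inner edges of $\nu$. As there are no
  stray edges to place, every step at $E[\nu]$ is therefore of the form
  $E\sigma$ for a step $\sigma$ at $\nu$. Moreover $E\sigma$ is a
  $\hat q$-step if and only if $\sigma$ is an $F$-step.

  Thus $E$ maps $\Irr(F)$ into $\Irr(\hat q)$ and $\mc{I}(F)$ into
  $\mc{I}(\hat q)$, injectively. It follows that
  $\Irr(F) \cap \mc{I}(F) = 0$, which proves~(i). The argument for
  feedback frames is the same, since then $\hat q = J$.
\end{proof}

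\section{Tame systems}
\label{Sec:Tame}

Theorem~\ref{T:DL} asks for many frames to be inspected, and it includes
the disjoint ambiguities, which in suitable frames are the wrap
ambiguities. This section removes both burdens in wide classes of
systems.

\subsection{When types suffice}

\begin{definition}
  A rule $s$ is \textbf{tame} if $a_s \in \mc{M}\bigl(\Tr(\mu_s)\bigr)$.
  A \emph{rectangle} is a boolean matrix whose ones form a cartesian
  product, possibly empty, of a set of rows and a set of columns. The
  rule is \textbf{nearly sharp} if $q_s = \Tr(\mu_s) + \rho$ for some
  rectangle $\rho$. A system has either property if all its rules do.
\end{definition}

Sharp rules are tame and nearly sharp. Convex rules are nearly sharp,
with $\rho=J$.

\begin{lemma} \label{L:Disjoint}
  The disjoint ambiguity of two tame rules is relatively resolvable in
  every down-set $D$ that contains its two demands.
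\end{lemma}
\begin{proof}
  Write the rules as $(q_k,\mu_k,a_k)$ and let $t_k = \Tr(\mu_k)$. The
  demands are $q_1 \oplus t_2$ and $t_1 \oplus q_2$, and the results
  differ by
  \[
    a_1 \otimes \mu_2 - \mu_1 \otimes a_2 =
    a_1 \otimes (\mu_2 - a_2) - (\mu_1 - a_1) \otimes a_2 .
  \]
  If $\nu$ occurs in $a_1$, then
  $\nu \otimes \mu_2 <_D \mu_1 \otimes \mu_2$. The step that rewrites
  the second factor of $\nu \otimes \mu_2$ has demand
  $\Tr(\nu) \oplus q_2 \leqslant t_1 \oplus q_2$, so it is a $D$-step.
  Hence the first term on the right lies in
  $\mc{I}(D)_{<\mu_1 \otimes \mu_2}$. By symmetry, so does the second.
\end{proof}

\begin{theorem}[Diamond Lemma for tame, nearly sharp systems]
  \label{T:Near}
  Let $S$ be terminating, tame, and nearly sharp. Then the following are
  equivalent:
  \begin{enumerate}
    \item[\textup{(a)}] Every overlap is resolvable in the type
      $r_1+r_2$, where $r_1$ and $r_2$ are its demands.
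    \item[\textup{(b)}] $S$ is confluent in every type.
    \item[\textup{(c)}] $S$ is confluent in every frame.
  \end{enumerate}
\end{theorem}
\begin{remark}
  For a sharp system $r_1$ and $r_2$ both equal the transference of the
  site, and one recovers the criterion of~\cite[Theorem~10.24]{H1}.
\end{remark}
\begin{proof}
  Only the implication from (a) to~(c) needs proof. Let an overlap have
  site $U$, let $t = \Tr(U)$, and let $F$ be a frame containing $r_1$
  and $r_2$. By Theorem~\ref{T:DL} and Lemma~\ref{L:Disjoint}, it
  suffices to show that the steps of a resolution in type $r_1+r_2$ are
  $F$-steps. Steps that have no effect may be discarded. By tameness,
  each remaining step $\sigma = (C,s)$ has
  $\Tr(\mu_\sigma) \leqslant t$.

  We use the following shortcut. If a walk uses several arcs of a
  rectangle, the first being $i \to o$ and the last $i' \to o'$, then
  the whole stretch from $i$ to $o'$ can be replaced by the single arc
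  $i \to o'$ of that rectangle.

  Write $q_s = \Tr(\mu_s) + \rho$ with $\rho$ a rectangle. Applying the
  shortcut in the hole of $C$ gives
  $q_\sigma = \Tr(\mu_\sigma) + \rho'$, where $\rho'$ is again a
  rectangle. Its columns are the inputs from which a column of $\rho$
  can be reached by a $\Tr(\mu_s)$-walk, and its rows are the outputs
  that can be so reached from a row of $\rho$. Thus
  $q_\sigma \leqslant t + \rho'$ and $\rho' \leqslant r_1+r_2$.

  Suppose $t + \rho' \notin F$. Then there is an offending walk, and by
  the shortcut there is one that uses at most one arc of $\rho'$. That
  arc belongs to $r_1$ or to $r_2$, and $t$ is below both. Hence $r_1$
  or $r_2$ has an offending walk, which is a contradiction.
\end{proof}

The result fails if two rectangles are allowed.

\begin{example}
  Let $\g{x}_0,\g{x}_1,\g{x}_2$ have no inputs and three outputs, and
  let $\g{z}$ have three inputs and no outputs. Let $U_k$ be the network
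  joining the third output of $\g{x}_k$ to the third input of $\g{z}$.
  It has shape $2 \times 2$ and transference $0$. With $e_1$ and $e_2$
  the two diagonal matrix units, consider the tame rules
  \[
    (e_1,U_2,U_1), \qquad (e_2,U_2,U_0), \qquad (e_1+e_2,U_1,U_0).
  \]
  The only overlap of two different steps has site $U_2$, and the third
  rule resolves it in type $e_1+e_2$. Now join the first output of $U_2$
  to its second input. On the resulting network the first two rules act
  in type $0$. The third rule cannot then be used, since its demand
  would be $1$. So the system is not confluent in type $0$.
\end{example}

\subsection{Confluence forces tameness}

One might hope to deal with a rule that is not tame by adding further
rules that resolve its wrap ambiguities. The next theorem shows that
this can only succeed if the new rules remove the paths that the old one
created.

\begin{theorem} \label{T:Rigid}
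  Let $S$ be terminating, with connected left hand sides. If $S$ is
  confluent in every frame, then
  \[
    N_q(\mu) \in \mc{M}\bigl( \Tr(\mu) \bigr)
  \]
  for every type $q$ and every monomial $\mu \in \mc{M}(q)$. If $S$ is
  confluent in every feedback frame, then the same holds for $q=J$.
\end{theorem}
\begin{proof}
  Fix $q$ and a position $(o,i)$ with $q_{oi}=1$. Let $q'$ be $q$ with
  that entry changed to $0$. Call a monomial in $\mc{M}(q)$
  \emph{linked} if it has a path from input $i$ to output $o$. It
  suffices to show that $N_q(\mu)$ contains no linked monomial when
  $\mu$ is unlinked.

  Let $\mu$ be a $<_q$-minimal counterexample, and write
  $N_q(\mu) = b_0 + b_1$, where $b_1 \neq 0$ collects the linked terms.
  Certainly $\mu$ is reducible in type $q$. It is irreducible in type
  $q'$, because a $q'$-step would replace it by a combination of smaller
  unlinked monomials without changing $N_q(\mu)$.

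  We next find a frame $F$, with two copies of each input and output of
  $\mu$, such that
  \begin{equation} \label{Eq:Double}
    p \oplus p' \in F \quad\Longleftrightarrow\quad
    p,p' \leqslant q \text{ and not } p_{oi} = p'_{oi} = 1.
  \end{equation}
  If $q=J$, take the feedback frame with one arc from output $o$ of each
  copy to input $i$ of the other. In general, take a single feedback
  arc, from output $o$ of the first copy to input $i$ of the second. As
  type, allow $q$ within each copy, and allow all paths between the
  copies except that from input $i$ of the first to output $o$ of the
  second. In either case \eqref{Eq:Double} holds, and $S$ is confluent
  in $F$ by hypothesis.

  Let $\alpha$ and $\beta$ be monomials in $\mc{M}(q)$, not both linked.
  Since left hand sides are connected, every step at
  $\alpha \otimes \beta$ acts within one factor. By~\eqref{Eq:Double},
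  the $F$-steps within one factor are its $q$-steps if the other factor
  is unlinked, and its $q'$-steps if the other factor is linked.

  Starting from $\mu \otimes \mu$, reduce the first factor to $b_0+b_1$.
  In $b_0 \otimes \mu$ the second factor can then be reduced likewise,
  whereas $b_1 \otimes \mu$ is irreducible in $F$. Doing the same with
  the factors exchanged, we get
  \[
    b_0 \otimes (b_0+b_1) + b_1 \otimes \mu
    = N_F(\mu \otimes \mu) =
    (b_0+b_1) \otimes b_0 + \mu \otimes b_1 .
  \]
  Whether the first factor of a term is linked can be read off from its
  transference. Comparing the terms in which it is, we find
  \[
    b_1 \otimes \mu = b_1 \otimes b_0 .
  \]
  Every monomial on the left is reducible in type $q \oplus q$, and no
  monomial on the right is. Hence $b_1 \otimes \mu = 0$. But
  $\alpha \mapsto \alpha \otimes \mu$ is injective on monomials, as one
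  sees by comparing connected components. So $b_1=0$, a contradiction.
\end{proof}

\begin{example}
  Connectedness is needed. Let $\g{x}$, $\g{y}$, and $L$ be as in the
  introduction, and let $\g{g}$ have one input and one output. Take the
  convex rule $L \mapsto \g{g}$, and three sharp rules sending
  $\g{x} \otimes \g{x}$, $\g{x} \otimes \g{g}$, and
  $\g{g} \otimes \g{g}$ to $0$. A monomial with at least two vertices
  labelled $\g{x}$ or $\g{g}$ has $0$ as its only irreducible reduct,
  and any other monomial admits at most one step. So the system is
  confluent in every frame, although $N_J(L) = \g{g}$ has a new path.
\end{example}

For a terminating system $S$, choose for each rule $s$ a reduct
$a'_s \in \Irr(q_s)$ of $a_s$ under $q_s$-steps. Let $S'$ consist of the
rules $(q_s,\mu_s,a'_s)$.

\begin{corollary}[Elimination of wrap ambiguities] \label{Cor:Wrap}
  Let $S$ be terminating, with connected left hand sides.
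  \begin{enumerate}
    \item $S$ is confluent in every frame if and only if $S'$ is tame
      and every overlap $A$ of $S'$ is resolvable in $F_A(c)$ for every
      fitting $c$. If $S$ is nearly sharp, it suffices to take $c=0$.
    \item If all rules are convex, then $S$ is confluent in every
      feedback frame if and only if $S'$ is tame and every overlap of
      $S'$ is resolvable in $F(c,J)$ for every fitting $c$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The monomials of $a'_s$ lie below $\mu_s$ in $<_{q_s}$, so $S'$
  terminates. The two systems have the same $\Irr(D)$ for every $D$.
  Since $a_s - a'_s \in \mc{I}(q_s)_{<\mu_s}$, it follows
  from~\eqref{Eq:Push} that corresponding $D$-steps of $S$ and $S'$, at
  a site $\mu$, have results that differ by an element of
  $\mc{I}(D)_{<\mu}$. By induction on $\mu$, the two systems also have
  the same $\mc{I}(D)$. Hence they are confluent in the same down-sets.

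  If $S$ is confluent in the frames stated, then
  $a'_s = N_{q_s}(\mu_s)$, and $S'$ is tame by Theorem~\ref{T:Rigid}.
  The rest follows from Theorem~\ref{T:DL}, Lemma~\ref{L:Disjoint}, and
  Theorem~\ref{T:Near}, applied to $S'$.
\end{proof}

\subsection{An obstruction to presentations}

For an $\mc{R}$-linear PROP $\mc{P}$, let $\mc{P}_q$ be the span of the
values of all networks of transference at most $q$, with vertices
labelled by arbitrary elements of $\mc{P}$. This does not depend on any
choice of generators. Write $p \wedge q$ for the entrywise minimum.

\begin{corollary} \label{Cor:Obstruction}
  Suppose $\mc{P}$ is presented by a terminating system, finite or not,
  with connected left hand sides. Suppose that this system is confluent
  in type $J$ after a generator with two inputs and two outputs has been
  adjoined. Then $\mc{P}_p \cap \mc{P}_q = \mc{P}_{p \wedge q}$ for all
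  $p$ and $q$ of the same shape, and the identity of shape $1 \times 1$
  is not in $\mc{P}_0$.
\end{corollary}
\begin{proof}
  Replacing a vertex by a network creates no new path. Hence $\mc{P}_q$
  is the image of $\mc{M}(q)$. By Theorems~\ref{T:Stable}
  and~\ref{T:Rigid}, $N_J$ identifies $\mc{P}$ with $\Irr(J)$, and
  $\mc{P}_q$ with the span of the irreducible monomials of transference
  at most $q$. The first claim follows. For the second, note that the
  identity is an irreducible monomial of transference $1$.
\end{proof}

\begin{example}
  A zig--zag identity expresses the identity as a network of
  transference $0$. So no PROP in which such an identity holds has a
  presentation of the kind in Corollary~\ref{Cor:Obstruction}. This
  includes the PROP of Frobenius algebras.

  Leaving out the unit and counit does not help. Let $\mc{P}$ be
  generated by a product $\g{m}$ and a coproduct $\Delta$, subject to
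  \[
    (\id \otimes \g{m}) \circ (\Delta \otimes \id)
    = \Delta \circ \g{m} =
    (\g{m} \otimes \id) \circ (\id \otimes \Delta)
  \]
  and, if desired, the associative and coassociative laws. The two outer
  networks have transferences
  $p = \left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and
  $q = \left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so
  $\Delta \circ \g{m} \in \mc{P}_p \cap \mc{P}_q$. The congruence
  classes of monomials form a basis of $\mc{P}$, and the relations
  preserve connectedness and the number of vertices of each kind. In a
  connected $2 \times 2$ network with one $\g{m}$ and one $\Delta$, some
  input reaches both outputs. Hence
  $\Delta \circ \g{m} \notin \mc{P}_{p \wedge q}$.

  It was known that the obvious systems for these laws are not
  confluent~\cite{H1,B2}. We now see that no completion, reorientation,
  or change of generators leads to a system as in
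  Corollary~\ref{Cor:Obstruction}.
\end{example}

\section{Undecidability}
\label{Sec:Undec}

It remains to ask whether confluence over the given signature, in the
original types, has a finite test.

\begin{theorem} \label{T:Undec}
  Consider finite systems of convex rules between monomials, with
  connected left hand sides, in which all rules but one are sharp, and
  in which every rule decreases the total weight for a given assignment
  of positive integer weights to the generators. For such systems, each
  of the following properties is $\Pi^0_1$-complete, and in particular
  undecidable:
  \begin{enumerate}
    \item[\textup{(i)}] confluence in type $J$;
    \item[\textup{(ii)}] confluence in every type.
  \end{enumerate}
\end{theorem}
\begin{remark}
  Comparison by weight satisfies all the conditions on the order
  in~\cite[Theorem~10.24]{H1}, and resolvability of a given ambiguity in
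  a given type is decidable. By~(ii), no computable finite list of
  ambiguities can therefore make that theorem true without sharpness.
  By~(i), confluence of terminating string diagram rewriting without
  Frobenius structure is undecidable, as soon as one rule is allowed not
  to be left-connected in the sense of~\cite{B3}.
\end{remark}

The idea is that a wrap ambiguity needs a path from one redex to
another. The rule that creates the trouble also sends a machine along
this path. If the machine reaches an obstacle before it halts, then the
trouble is undone.

\subsection{The two systems}

A \emph{two-counter machine} $M$ has finitely many states, among them an
initial state $z_0$ and a halting state $h$. Every state $z \neq h$ has
one instruction. This either increases a counter and goes to a state
$z'$, or tests a counter, going to $z'$ if it is zero and otherwise
decreasing it and going to $z''$. Whether $M$ halts when started with
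both counters zero is a $\Sigma^0_1$-complete problem~\cite{Minsky}.

\begin{construction}
  The signature consists of $\g{x}$ and $\g{y}$ as in the introduction,
  together with:
  \begin{itemize}
    \item a source $\eta$, with one output, and a sink $\ve$, with one
      input;
    \item generators $\g{f}$ (fuel), $\g{u}$ (counter unit), and $\g{b}$
      (bridge), each with one input and one output;
    \item for each state $z$, a generator $\g{w}_z$ with three inputs
      and one output.
  \end{itemize}
  An occurrence of $L$ is called a \emph{switch}. Networks with one
  output are written as terms, with variables $v_0,v_1,v_2$ for their
  inputs. To \emph{cut} a bridge is to replace it by $\eta \circ \ve$.
  All the following rules have type $J$.
  \begin{enumerate}
    \item[(R1)] $L \mapsto
      \g{w}_{z_0}\bigl(\g{b}(v_0),\eta,\eta\bigr)$.
      Using this rule is called \emph{firing} the switch.
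    \item[(R2)] If state $z$ increases the first counter, the rule
      \[
        \g{f}\bigl(\g{w}_z(v_0,v_1,v_2)\bigr) \mapsto
        \g{w}_{z'}\bigl(v_0,\g{u}(v_1),v_2\bigr).
      \]
      If it tests the first counter, the two rules
      \begin{align*}
        \g{f}\bigl(\g{w}_z(v_0,\eta,v_2)\bigr) &\mapsto
          \g{w}_{z'}(v_0,\eta,v_2),\\
        \g{f}\bigl(\g{w}_z(v_0,\g{u}(v_1),v_2)\bigr) &\mapsto
          \g{w}_{z''}(v_0,v_1,v_2).
      \end{align*}
      The second counter is treated likewise, at the third input.
    \item[(R3)] For each state $z$, each generator $\g{g} \neq \g{f}$,
      and each input port of $\g{g}$, a rule whose left hand side is the
      chain $\g{b} \to \g{w}_z \to \g{g}$. Here $\g{b}$ enters the first
      input of $\g{w}_z$, and $\g{w}_z$ enters the chosen port. The rule
      cuts the bridge and changes nothing else.
    \item[(R4)] For each generator $\g{g}$ and each output port of
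      $\g{g}$, a rule whose left hand side is $\g{g} \to \g{b}$, joined
      at that port. The rule cuts the bridge and changes nothing else.
  \end{enumerate}
  Let $S_M$ consist of (R1)--(R3), and $S_M^+$ of (R1)--(R4).
\end{construction}

Give $\g{x}$ weight $6$, $\g{b}$ weight $3$, $\g{f}$ weight $2$, and all
other generators weight $1$. Then every rule decreases the weight. In
the left hand sides of (R2)--(R4) every input reaches every output, so
these rules are sharp. Hence in a network of type $q$, meaning of
transference at most $q$, every occurrence of one of them gives a
$q$-step. The right hand side of (R1) has transference $J$. Hence firing
a switch is a $q$-step if and only if the outcome is acyclic and of type
$q$.

\subsection{Confluence and halting}

\begin{lemma} \label{L:NoHalt}
  If $M$ does not halt, then $S_M$ is confluent in type $J$, and $S_M^+$
  is confluent in every type.
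\end{lemma}
\begin{proof}
  Let $q=J$ in the case of $S_M$, and let $q$ be arbitrary in the case
  of $S_M^+$. We resolve every ambiguity of two $q$-steps, at a site
  $G$.

  The \emph{core} of a step is the set of vertices that it removes or
  relabels. For (R1) this is the switch. For (R2) it is the $\g{w}$, the
  $\g{f}$ after it, and the $\g{u}$ removed, if any. For (R3) and (R4)
  it is the bridge. Any vertex of a core determines the whole core and
  what replaces it: an $\g{f}$ has only one predecessor, a $\g{u}$ has
  only one successor, and $M$ is deterministic. So two steps whose cores
  meet have the same result.

  Suppose the cores are disjoint. We claim that, disregarding acyclicity
  and type, each replacement is still possible after the other. Note
  first that
  \begin{equation} \label{Eq:NoFuel}
    \text{no core is replaced by anything containing an $\g{f}$ or a
    stray edge.}
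  \end{equation}
  The claim is clear for (R1). It holds for (R2) because the only
  further vertex needed is an $\eta$, which lies in no core. For (R3),
  the $\g{w}$ lies in no core, as it is not followed by $\g{f}$. The
  vertex $\g{g}$ may be replaced, but by~\eqref{Eq:NoFuel} the $\g{w}$
  is then still followed by a vertex other than $\g{f}$. For (R4), the
  bridge is still preceded by a vertex, again by~\eqref{Eq:NoFuel}. This
  proves the claim, and both orders of replacement give the same
  graph~$H$.

  If one of the steps is not a firing, then it is sharp. Making it last
  shows that $H$ is a network of type $q$. Whenever $H$ is such a
  network, both orders consist of $q$-steps, and the ambiguity is
  resolved.

  There remains the case of two different switches $L_1$ and $L_2$,
  where $H$ has a cycle or a path forbidden by $q$. Since each firing
  alone is a $q$-step, this cycle or path crosses both new bridges.
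  After renumbering, $G$ thus has a path from the output of $L_1$ to the
  input of $L_2$. In the case of $S_M$ there are no forbidden paths, so
  there is a cycle, and $G$ also has a path from the output of $L_2$ to
  the input of $L_1$.

  The path from $L_1$ ends at a $\g{y}$. So the output of $L_1$ passes
  through some number $k \geqslant 0$ of fuel vertices and then enters a
  vertex other than $\g{f}$. Let $T_1$ be the following sequence of
  steps: fire $L_1$, make $k$ machine steps by (R2), and cut the new
  bridge by (R3). This is possible because $M$ does not halt. In the
  case of $S_M$, define $T_2$ in the same way for $L_2$. In the case of
  $S_M^+$, let $T_2$ fire $L_2$ and cut the new bridge by (R4), which is
  possible because the input of $L_2$ comes from a vertex.

  The sequences $T_1$ and $T_2$ replace disjoint parts of $G$. Each of
  these parts has one input and one output with no path between them,
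  and the same is true of its replacement. So after either sequence,
  firing the other switch is still a $q$-step. By~\eqref{Eq:NoFuel}, the
  rest of the other sequence is also still possible, with the same
  number of machine steps. The network obtained by making both
  replacements is therefore a common reduct of the two results.
\end{proof}

\begin{lemma} \label{L:Halt}
  If $M$ halts, then $S_M$ is not confluent in type $J$, and $S_M^+$ is
  not confluent in the $1 \times 1$ type $0$.
\end{lemma}
\begin{proof}
  Suppose $M$ halts after $k$ steps. For $S_M$, take two switches. Lead
  the output of the first through $k+1$ fuel vertices to the input of
  the second, and the output of the second through $k+2$ fuel vertices
  to the input of the first. This network is acyclic. Fire either switch
  and make $k$ machine steps. The result is irreducible: the $\g{w}_h$
  has no machine rule, it is followed by fuel so that (R3) does not
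  apply, and firing the other switch would close a cycle. The $\g{w}_h$
  is followed by exactly one fuel vertex in one case and by two in the
  other. So there are two different irreducible reducts.

  For $S_M^+$, lead the output of a switch $L_1$ through $k+1$ fuel
  vertices to the input of a switch $L_2$. This network has one input,
  one output, and transference $0$. Fire $L_1$ and make $k$ machine
  steps. The result is irreducible in type $0$: (R2) and (R3) do not
  apply, as before, the bridge is not preceded by a vertex, and firing
  $L_2$ would join the input to the output. This result contains an
  $\g{x}$. On the other hand, one may fire $L_2$, cut its bridge by
  (R4), and fire $L_1$, all in type $0$. No reduct of that result
  contains an $\g{x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Undec}]
  The systems $S_M$ and $S_M^+$ are computable from $M$ and are of the
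  kind described. By Lemmas~\ref{L:NoHalt} and~\ref{L:Halt}, non-halting
  reduces to each of (i) and~(ii). Conversely, a failure of confluence
  is witnessed by a type and a monomial with two different irreducible
  reducts in that type, and such a witness can be checked.
\end{proof}

The right hand side of (R1) is irreducible and has a path that $L$
lacks. By Theorems~\ref{T:Rigid} and~\ref{T:Stable}, both systems thus
fail to be confluent as soon as one unused generator with two inputs and
two outputs is added, whatever $M$ does. When $M$ does not halt, they
are confluent only because their rules anticipate every vertex that can
lie on a path between two switches. Confluence in frames does not depend
on such knowledge of the surroundings, and this is what allows it a
finite test.

\end{document}
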